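\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hf}{H_{\mathsf{full}}}

\title{Kikuchi Sparsification Follows from Counting Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kothari's theorem that, for all $r\le \ell\le n/2$, sampling $O_r(\epsilon^{-2}n(n/\ell)^{r-1}\log n)$ random hyperedges of the complete $2r$-uniform hypergraph preserves its level-$\ell$ Kikuchi Laplacian, after rescaling, to within a factor $1\pm\epsilon$. We bound the failure probability by a sum over the eigenvalues of the Johnson graph, and we bound that sum by an elementary count of the small eigenvalues. The argument needs no description of the Johnson eigenspaces, no eigenvalue formula, no band locality and no splitting into blocks. The only result we quote is the Golden--Thompson inequality.
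\end{abstract}

\section{Introduction}

Fix positive integers $r\le \ell\le n/2$. A hypergraph $H\subseteq\binom{[n]}{2r}$ determines a graph $K_H$ on the $\ell$-subsets of $[n]$, called its \emph{level-$\ell$ Kikuchi graph}. The edges of $K_H$ are the pairs of subsets whose symmetric difference belongs to $H$.

This construction comes from work on tensor PCA~\cite{WAM19,Has20}, and it has become a standard tool for constraint satisfaction and locally decodable codes~\cite{GKM22,AGKM23}. Kothari~\cite{Kot26} showed that when $H$ is random and not too sparse, $K_H$ is a spectral sparsifier of the Kikuchi graph of the complete hypergraph $\Hf=\binom{[n]}{2r}$.

We give a simpler proof of this result. Write $L_H$ for the Laplacian of $K_H$. As in~\cite{Kot26}, we call $K_{\Hf}$ the \emph{Johnson graph}, and we abbreviate its Laplacian to $L$. A \emph{random hypergraph of density $p$} keeps each member of $\Hf$ independently with probability $p$. Logarithms are natural.

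\begin{theorem}[Kikuchi Sparsification~\cite{Kot26}]\label{thm:main}
Let $r\le\ell\le n/2$ and $0<\epsilon\le 1/2$. Suppose that $H$ is a random $2r$-uniform hypergraph on $[n]$ whose density $p$ obeys
\begin{equation}\label{eq:density}
p\binom{n}{2r}\ \ge\ 28\cdot 16^r\cdot\frac{n}{\epsilon^2}\left(\frac n\ell\right)^{r-1}\log n .
\end{equation}
Then, except with probability at most $1/(100n)$,
\begin{equation}\label{eq:approx}
(1-\epsilon)\,pL\ \preceq\ L_H\ \preceq\ (1+\epsilon)\,pL .
\end{equation}
\end{theorem}

This is Theorem~1.1 of~\cite{Kot26}, with an explicit constant and with the stronger probability bound of its restatement as Theorem~5.1 there.

\paragraph{Earlier proofs:}
The proof in~\cite{Kot26} describes the eigenspaces $E_0,\dots,E_\ell$ of $L$ by polynomials, and it estimates their eigenvalues from the Eberlein formula. These spaces need not be invariant under $L_H$. The proof therefore establishes \emph{band locality}, which says that $L_H$ maps $E_i$ into the sum of the $E_j$ with $|i-j|\le 2r$. It then applies the matrix Bernstein inequality to each of $\ell+1$ overlapping blocks of eigenspaces, and combines the blocks by estimating cross terms. Our proof uses none of these steps.

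For $r=1$, Basu, Brakensiek, Kothari and Putterman~\cite{BBKP26} avoid band locality by applying matrix concentration on subspaces that are invariant for every graph. As they point out, this invariance is not available at higher uniformity. Our argument is the same for all $r$.

\paragraph{Planted $2r$-XOR:}
Kothari deduces from Theorem~\ref{thm:main} that the degree-$2\ell$ sum-of-squares relaxation of random planted $2r$-XOR is exact at a comparable density. The only other spectral fact in that deduction is that $L$ has a one-dimensional kernel, which is the case $i=1$ of Lemma~\ref{lem:count} below. Thus the application also needs no theory of the Johnson scheme. For later algorithms for this problem, based on normalized signed Kikuchi matrices, see~\cite{SH26}.

\subsection{Proof Idea}

Our model is Karger's analysis of random sampling for cuts~\cite{Kar99}. A cut is badly estimated with probability exponentially small in its value, and there are few cuts of small value, so a union bound succeeds. We carry out both steps with eigenvalues in place of cuts.

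\paragraph{A Union Bound over Eigenvalues:}
The usual way to obtain relative error is to conjugate by $L^{-1/2}$ and bound a spectral norm, which costs a factor of the dimension $\binom n\ell$. We do not normalize. Instead, we put the permitted error $\epsilon pL$ inside the matrix exponential. If the upper bound in~\eqref{eq:approx} fails, then
\[
\Tr\exp\Big(\tfrac{\epsilon}{4}\big(L_H-(1+\epsilon)pL\big)\Big)>1,
\]
where the trace is over functions orthogonal to the constants. Each hyperedge contributes a multiple of a projection to the exponent, and this lets us bound the expected trace by $\Tr e^{-\epsilon^2pL/8}$. Each eigenvalue $\lambda$ of $L$ thus costs only $e^{-\epsilon^2p\lambda/8}$, however $L_H$ mixes the eigenspaces.

The trace exponential method is due to Ahlswede and Winter~\cite{AW02}. The way we apply it, removing one compensated summand at a time, is due to Oliveira~\cite{Oli10}; see also~\cite{Tro12}. What matters here is the choice of exponent, and that we keep the resulting trace instead of bounding it by the dimension times its largest term.

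\paragraph{Few Small Eigenvalues:}
It now suffices to show that at most $n^{2(i-1)}$ eigenvalues of $L$ lie below $i/(2\ell)$ times the degree. If there were more, some combination of their eigenvectors would vanish on a ball of radius $i-1$. Antisymmetrizing it in $i$ pairs of elements would give a low-energy function supported on a set with a large edge boundary, which is impossible.

The balance between the size of an eigenvalue and the logarithm of its multiplicity is Kothari's observation~\cite{Kot26}. Antisymmetrizing in disjoint pairs is a standard operation for functions on $\binom{[n]}{\ell}$~\cite{Fil16,VMV18,KK20}, and the recovery of Johnson eigenfunctions from their values on balls and spheres is studied in~\cite{Vor18}.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:count} counts eigenvalues, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

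Our matrices act on real functions on $\binom{[n]}{\ell}$, and $\one$ is the constant function $1$. The Laplacian of a graph has quadratic form $\sum (f(S)-f(T))^2$, where the sum is over its edges $\{S,T\}$.

In the Johnson graph, a neighbor of $S$ is obtained by removing $r$ elements of $S$ and adding $r$ elements of $[n]\setminus S$. Every vertex therefore has degree
\[
d=\binom{\ell}{r}\binom{n-\ell}{r},\qquad\text{and we put}\qquad \gamma=\frac{d}{2\ell}.
\]

For a single hyperedge $C$, the pairs $\{S,T\}$ with $S\triangle T=C$ form a matching. Its Laplacian $L_C$ is a direct sum of zeros and blocks $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. Hence $P_C=L_C/2$ is an orthogonal projection with $P_C\one=0$, and $L_H=2\sum_{C\in H}P_C$.

We use one classical inequality.

\begin{fact}[Golden--Thompson~\cite{Gol65,Tho65}]\label{fact:GT}
Real symmetric matrices $A,B$ of the same size satisfy $\Tr e^{A+B}\le\Tr(e^Ae^B)$.
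\end{fact}

\section{The Johnson Graph has Few Small Eigenvalues}\label{sec:count}

\begin{lemma}[Eigenvalue Counting]\label{lem:count}
Suppose that $r\le\ell\le n/2$ and $n\ge 4r$. For every integer $i\ge1$, at most $n^{2(i-1)}$ eigenvalues of $L$, counted with multiplicity, are smaller than $i\gamma$.
\end{lemma}

\begin{proof}
Let $U$ be the span of the eigenvectors with eigenvalue smaller than $i\gamma$, and suppose that $\dim U>n^{2(i-1)}$. A transposition $\tau$ of $[n]$ acts on functions by $(\tau f)(S)=f(\tau S)$. It is an automorphism of the Johnson graph, so it commutes with $L$ and preserves $U$.

Fix a vertex $S_0$. At most $n^{2(i-1)}$ vertices $S$ have $|S\setminus S_0|<i$, because each is reached from $S_0$ by $i-1$ swaps $(a\ b)$, with $a=b$ allowed. So some nonzero $f\in U$ vanishes on all of them. Among the vertices where $f$ is nonzero, choose $S_1$ with $|S_1\setminus S_0|$ minimal. Since $|S_0\setminus S_1|=|S_1\setminus S_0|\ge i$, we can pick distinct $a_1,\dots,a_i\in S_1\setminus S_0$ and distinct $b_1,\dots,b_i\in S_0\setminus S_1$. Let $\tau_j=(a_j\ b_j)$ and
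\[
g=(I-\tau_1)\cdots(I-\tau_i)f\ \in\ U .
\]
When we expand $g(S_1)$, every term other than $f(S_1)$ evaluates $f$ at a vertex strictly closer to $S_0$. Hence $g(S_1)=f(S_1)\neq0$. Also, the $\tau_j$ commute, so $\tau_jg=-g$ for each $j$, and $g(S)=0$ whenever $\tau_jS=S$. Thus $g$ vanishes outside
\[
\Omega=\big\{S:\ |S\cap\{a_j,b_j\}|=1\text{ for all }j\big\}.
\]

Take any $S\in\Omega$ and move to a uniformly random neighbor. Exactly $i$ of the $\ell$ elements of $S$ belong to a pair $\{a_j,b_j\}$, so with probability at least $i/\ell$ we remove at least one of them. Condition on the removed set and fix one such element. Its partner lies outside $S$, and is added with probability $r/(n-\ell)\le1/2$. If the partner is not added, the neighbor misses the whole pair. Therefore $S$ has at least $d\cdot i/(2\ell)=i\gamma$ neighbors outside $\Omega$.

Keeping only the edges that leave $\Omega$ in the quadratic form, we get
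\[
g^\top Lg\ \ge\ i\gamma\sum_{S\in\Omega}g(S)^2\ =\ i\gamma\,\|g\|_2^2 .
\]
This is impossible for a nonzero element of $U$.
\end{proof}

\section{From Eigenvalue Counting to Sparsification}\label{sec:main}

\begin{theorem}[Theorem~\ref{thm:main} restated]
Let $r\le\ell\le n/2$ and $0<\epsilon\le1/2$. If $H$ is a random $2r$-uniform hypergraph whose density $p$ satisfies~\eqref{eq:density}, then~\eqref{eq:approx} fails with probability at most $1/(100n)$.
\end{theorem}

\begin{proof}
Each $P_C$ is symmetric and annihilates $\one$, so it restricts to an orthogonal projection on $\one^\perp$, and it is enough to check~\eqref{eq:approx} on $\one^\perp$. From now on, all operators and traces are taken on $\one^\perp$. The probabilistic part of the argument is the following claim, which holds at every density.

\begin{claim}\label{claim:trace}
$\Pr[\text{\eqref{eq:approx} fails}]\le 2\Tr e^{-\epsilon^2pL/8}$.
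\end{claim}

We first deduce the theorem. Since $p\le1$, condition~\eqref{eq:density} forces $2^n\ge\binom n{2r}\ge16^r$, so $n\ge4r$. The bounds $d\ge(\frac{\ell}{r})^r(\frac{n}{2r})^r$ and $\binom n{2r}\le(\frac{en}{2r})^{2r}$ give $d\ge(\frac{\ell}{4n})^r\binom n{2r}$. With~\eqref{eq:density}, this yields
\[
\frac{\epsilon^2p\gamma}{8}\ =\ \frac{\epsilon^2pd}{16\,\ell}\ \ge\ \frac{28\cdot4^r}{16}\,\log n\ \ge\ 7\log n .
\]
By Lemma~\ref{lem:count} with $i=1$, the only eigenvalue of the Johnson Laplacian below $\gamma$ is the one belonging to $\one$. So every eigenvalue on $\one^\perp$ lies in an interval $[i\gamma,(i+1)\gamma)$ with $i\ge1$. By the lemma again, this interval contains at most $n^{2i}$ eigenvalues. Hence
\[
\Pr[\text{\eqref{eq:approx} fails}]\ \le\ 2\sum_{i\ge1}n^{2i}\,n^{-7i}\ =\ \frac{2}{n^5-1}\ \le\ \frac1{100n},
\]
where the last step uses $n\ge4$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:trace}]
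Fix $\theta\in\{\epsilon/2,-\epsilon/2\}$. Let $\xi_C$ be the indicator of $C\in H$, and define the independent scalars $z_C=\theta\xi_C-(\theta+\theta^2)p$. Since $e^\theta\le1+\theta+\theta^2$ for $|\theta|\le1$,
\[
\E e^{z_C}=\big(1+p(e^\theta-1)\big)\,e^{-(\theta+\theta^2)p}\ \le\ e^{p(e^\theta-1-\theta-\theta^2)}\ \le\ 1 .
\]
As $P_C$ is a projection, $\E e^{z_CP_C}=I+(\E e^{z_C}-1)P_C\preceq I$. For any fixed symmetric $A$, Fact~\ref{fact:GT} and $e^A\succeq0$ now give
\begin{equation}\label{eq:step}
\E\Tr e^{A+z_CP_C}\ \le\ \Tr\big(e^A\,\E e^{z_CP_C}\big)\ \le\ \Tr e^A .
\end{equation}
Consider the random matrix
\[
Z_\theta\ =\ -\frac{\theta^2}{2}\,pL+\sum_{C\in\Hf}z_CP_C\ =\ \frac\theta2\,\big(L_H-(1+2\theta)\,pL\big).
\]
Use~\eqref{eq:step} to remove the summands $z_CP_C$ one at a time, conditioning each time on those that remain. We obtain
\[
\E\Tr e^{Z_\theta}\ \le\ \Tr e^{-\theta^2pL/2}\ =\ \Tr e^{-\epsilon^2pL/8}.
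\]
If $Z_\theta$ has a positive eigenvalue, then $\Tr e^{Z_\theta}>1$. By Markov's inequality, this has probability at most $\Tr e^{-\epsilon^2pL/8}$. Finally, $Z_{\epsilon/2}\preceq0$ is the upper bound in~\eqref{eq:approx} and $Z_{-\epsilon/2}\preceq0$ is the lower bound. Adding the two failure probabilities proves the claim.
\end{proof}

\begin{thebibliography}{AGKM23}

\bibitem[AGKM23]{AGKM23}
O.~Alrabiah, V.~Guruswami, P.~K. Kothari and P.~Manohar.
A near-cubic lower bound for 3-query locally decodable codes from semirandom CSP refutation.
In \emph{STOC}, 2023.

\bibitem[AW02]{AW02}
R.~Ahlswede and A.~Winter.
Strong converse for identification via quantum channels.
\emph{IEEE Trans. Inform. Theory}, 48(3):569--579, 2002.

\bibitem[BBKP26]{BBKP26}
A.~Basu, J.~Brakensiek, P.~K. Kothari and A.~Putterman.
Quantum cut sparsifiers.
arXiv:2606.09728, 2026.

\bibitem[Fil16]{Fil16}
Y.~Filmus.
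An orthogonal basis for functions over a slice of the Boolean hypercube.
\emph{Electron. J. Combin.}, 23(1), 2016. arXiv:1406.0142.

\bibitem[GKM22]{GKM22}
V.~Guruswami, P.~K. Kothari and P.~Manohar.
Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random.
In \emph{STOC}, 2022.

\bibitem[Gol65]{Gol65}
S.~Golden.
Lower bounds for the Helmholtz function.
\emph{Phys. Rev.}, 137:B1127--B1128, 1965.

\bibitem[Has20]{Has20}
M.~B. Hastings.
Classical and quantum algorithms for tensor principal component analysis.
\emph{Quantum}, 4:237, 2020.

\bibitem[Kar99]{Kar99}
D.~R. Karger.
Random sampling in cut, flow, and network design problems.
\emph{Math. Oper. Res.}, 24(2):383--413, 1999.

\bibitem[KK20]{KK20}
N.~Keller and O.~Klein.
A structure theorem for almost low-degree functions on the slice.
\emph{Israel J. Math.}, 240, 2020. arXiv:1901.08839.

\bibitem[Kot26]{Kot26}
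P.~K. Kothari.
Kikuchi graphs of random hypergraphs are approximately Johnson.
arXiv:2606.08597, 2026.

\bibitem[Oli10]{Oli10}
R.~I. Oliveira.
Sums of random Hermitian matrices and an inequality by Rudelson.
\emph{Electron. Commun. Probab.}, 15:203--212, 2010. arXiv:1004.3821.

\bibitem[SH26]{SH26}
A.~Schmidhuber and M.~B. Hastings.
The Kikuchi hierarchy is sharp for $k$XOR.
arXiv:2607.29672, 2026.

\bibitem[Tho65]{Tho65}
C.~J. Thompson.
Inequality with applications in statistical mechanics.
\emph{J. Math. Phys.}, 6:1812--1813, 1965.

\bibitem[Tro12]{Tro12}
J.~A. Tropp.
User-friendly tail bounds for sums of random matrices.
\emph{Found. Comput. Math.}, 12(4):389--434, 2012.

\bibitem[VMV18]{VMV18}
K.~Vorob'ev, I.~Mogilnykh and A.~Valyuzhenich.
Minimum supports of eigenfunctions of Johnson graphs.
\emph{Discrete Math.}, 341, 2018. arXiv:1706.03987.

\bibitem[Vor18]{Vor18}
K.~Vorob'ev.
On reconstruction of eigenfunctions of Johnson graphs.
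arXiv:1812.02424, 2018.

\bibitem[WAM19]{WAM19}
A.~S. Wein, A.~El~Alaoui and C.~Moore.
The Kikuchi hierarchy and tensor PCA.
In \emph{FOCS}, 2019.

\end{thebibliography}

\end{document}
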